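\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\ite}{\smallskip\noindent $\bullet~$}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}

\title{On the well-quasi-ordering of minor-closed classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an open problem whether the minor-closed classes of graphs are well-quasi-ordered by inclusion. We prove that this holds for the classes with growth constant $0$, that is, for the classes which omit some path. No common bound is assumed on the omitted paths, on the tree-width or on the clique minors, so the result contains the Graph Minor Theorem. It follows that every threshold of growth below $n!/2$ is characterized by finitely many minimal classes.
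\end{abstract}

\section{Introduction}

In 2007, Bernardi, Noy and Welsh \cite{BNW} sorted the proper minor-closed classes of graphs into six categories, according to the number $g_n$ of their labelled members with $n$ vertices. Each boundary between two categories is marked by a smallest class lying above it. The highest boundary is marked by the path forests: either a class contains all paths and $g_n\ge n!/2$, or it omits a path and its \emph{growth constant} $\lim (g_n/n!)^{1/n}$ is $0$.

One would like to know that every other boundary is also marked by finitely many minimal classes. This amounts to a classical problem, which is recalled in \cite{BNW}: \emph{are the minor-closed classes well-quasi-ordered by inclusion?} The problem is discussed by Diestel and K\"uhn \cite{DK}, and it governs the existence of finite obstructions for graph parameters \cite{PPT}. It is also a necessary step towards the conjectures that finite graphs are better-quasi-ordered and countable graphs are well-quasi-ordered by minors; see Georgakopoulos \cite{Geo}.

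The closest earlier result is due to Thomas \cite{Tho}. It gives a positive answer for the classes of tree-width at most $k$, where $k$ is fixed. In Section~\ref{sec:main} we give a positive answer for all classes with growth constant $0$, that is, for five of the six categories taken together. The problem remains open for the sixth. The proof rests on two extensions of the Graph Minor Theorem. The first allows colours from an unbounded palette (Section~\ref{sec:colours}). The second allows structured edges of unbounded size (Sections~\ref{sec:cells} and~\ref{sec:edges}). The argument is completed in Section~\ref{sec:schemes}, and Section~\ref{sec:open} lists some questions.

Both extensions start from the following result, whose terms are defined below.

\begin{thm}[Robertson and Seymour {\cite[Section 1]{GM23}}]\label{thm:RS}
Let $\Omega$ be a well-quasi-order and let $d,k\in\N$. The $\Omega$-hypergraphs with $k$ roots whose edges have at most $d$ vertices are well-quasi-ordered.
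\end{thm}

\paragraph{Remark.} There are no roots in the statement of \cite{GM23}, but a root can be encoded by a specially labelled edge with one vertex. Edges of unbounded size are also allowed there, but with no control on the order of their vertices.

\medskip
Here is our terminology. We abbreviate both well-quasi-order and well-quasi-ordered to \emph{wqo}. An infinite sequence is \emph{bad} if no term is below a later term. Finite sets of labels are ordered by equality. In a rooted tree, a node counts as its own ancestor and descendant.

A \emph{hypergraph} has finitely many edges $e$, each with a finite set $V(e)$ of vertices, and a sequence of distinct vertices called \emph{roots}. Every vertex is a root or lies on an edge. Two vertices are \emph{adjacent} if they lie on a common edge; paths and connectivity refer to this relation. A \emph{model} of $H$ in $G$ consists of disjoint non-empty connected sets $\beta(v)\subseteq V(G)$, for $v\in V(H)$, and an injection $e\mapsto e'$ on edges, such that $\beta(v)$ meets $V(e')$ whenever $v\in V(e)$. Moreover $H$ and $G$ have equally many roots, and the \emph{branch set} $\beta(v)$ of the $i$th root of $H$ contains the $i$th root of $G$.

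In an \emph{$\Omega$-hypergraph}, each edge has a label in $\Omega$ and its vertices are linearly ordered. In this case a model must satisfy three more conditions: $|V(e')|=|V(e)|$, the label of $e$ is at most that of $e'$, and the $i$th vertex of $e'$ lies in the branch set of the $i$th vertex of $e$. For each kind of hypergraph in this paper, $H\le G$ means that $H$ has a model in $G$.

\section{A finiteness theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\mG_1,\mG_2,\dots$ be minor-closed classes of graphs, each of which omits some path. Then $\mG_i\subseteq\mG_j$ for some $i<j$.
\end{thm}

\begin{cor}\label{cor:main}
Consider a property of minor-closed classes which is inherited by subclasses and fails for the class of path forests. There are finitely many minor-closed classes such that a minor-closed class has the property if and only if it contains none of them.
\end{cor}

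Indeed, one takes the path forests together with the minimal classes which omit a path and fail the property. The corollary applies to the property that $g_n\le f(n)$ for all large $n$, where $f$ is any function with $f(n)<n!/2$ infinitely often. It also applies to the boundedness of any graph parameter which is unbounded on paths.

\paragraph{Remark.} The classes in Theorem~\ref{thm:main} are those of bounded tree-depth, with a bound that depends on the class. If $\mG_i$ is the set of minors of a single graph, we recover the Graph Minor Theorem \cite{GM20}. In general a class is generated by a finite graph in which certain nested parts may be repeated at will. Along a sequence of classes, there is no bound on the size of these parts, on their number of neighbours, or on the depth of nesting.

\medskip
We now make this description precise. A \emph{scheme} is an $\Omega$-hypergraph together with a finite rooted tree, whose root we call the \emph{top node}. The other nodes are \emph{lower nodes}. Each vertex and each edge is placed at a node. The vertices of an edge are placed at ancestors of the node of that edge, and the roots are placed at the top. A vertex or edge is \emph{in} $t$ if it is placed at a descendant of $t$.

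The \emph{guard} of a lower node $t$ is the set of vertices which are not in $t$ but lie on an edge in $t$. \emph{In a scheme, two vertices of a common guard are also considered adjacent.} Adjacent vertices are placed at comparable nodes, and a path leaving $t$ does so through the guard of $t$.

A model of a scheme $H$ in a scheme $G$ is a model of $\Omega$-hypergraphs, for this adjacency, with the following property. For every lower node $t$ of $H$ there is a lower node $\varphi(t)$ of $G$ such that
\begin{enumerate}
\item[(S1)] $\beta(v)$ lies in $\varphi(t)$ if $v$ is in $t$, and does not lie entirely in $\varphi(t)$ if $v$ is in the guard of $t$;
\item[(S2)] edges in $t$ are sent to edges in $\varphi(t)$.
\end{enumerate}
If $v$ is in the guard of $t$, then $\beta(v)$ meets the guard of $\varphi(t)$. Hence adjacent vertices have adjacent branch sets, and models can be composed.

The \emph{expansion} $S^N$ of a scheme $S$ is the following graph. For each map $\sigma$ from the lower nodes to $[N]=\{1,\dots,N\}$, take a copy of the adjacency graph of $S$, with vertices $(v,\sigma)$. Then identify $(v,\sigma)$ and $(v,\sigma')$ if $\sigma$ and $\sigma'$ agree on every lower node that $v$ is in. Let $\Cl(S)$ be the class of minors of the graphs $S^N$, $N\ge1$. In the next three lemmas, schemes have no roots, trivial labels, and edges with at most two vertices.

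\begin{lem}\label{lem:describe}
A minor-closed class $\mG$ which omits a path is a finite union of classes $\Cl(S)$.
\end{lem}

\begin{proof}
We use depth-first search as in \cite{BNW}, and a standard pruning (see for instance \cite{GH}). For some $h$, every $G\in\mG$ has a rooted spanning forest of height at most $h$ in which adjacent vertices are comparable. Graphs having such a forest have paths of bounded length, so they are wqo by the subgraph relation \cite{Ding}. Thus there is $N\ge 1$ such that a graph of this kind belongs to $\mG$ as soon as all its subgraphs with at most $N$ vertices do.

Call two sibling branches of the forest \emph{equivalent} if they are isomorphic, taking into account the forest, the edges of $G$, and the adjacencies to each common ancestor. Working upwards from the leaves, keep at most $N$ branches from each equivalence class. Only finitely many graphs $K$ arise in this way.

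Make $K$ into a scheme $S$. It has a top node, and one lower node for each branch whose equivalence class has $N$ members; the nodes are ordered by inclusion. Place each vertex at the smallest such branch containing it, or at the top if there is none, and place a one-vertex edge on it at the same node. Place each edge of $K$ at the node of its lower end.

Let $K^M\subseteq S^M$ be the spanning subgraph formed by the copies of edges of $K$. Then $G$ is a subgraph of $K^M$ for large $M$. Every subgraph of $K^M$ with at most $N$ vertices embeds in $K$, so $K^M\in\mG$. Finally, $S^M$ is a minor of $K^{M'}$ for large $M'$. Indeed branches are connected, so an edge between two vertices of a guard is obtained by contracting a spare copy of the branch. Hence $G\in\Cl(S)\subseteq\mG$.
\end{proof}

\begin{lem}\label{lem:expand}
Let $H$ and $G$ be schemes. Suppose there are disjoint non-empty connected sets $\beta(v)\subseteq V(G)$, adjacent for adjacent vertices of $H$, and a map $\varphi$ satisfying {\rm(S1)}. Then $\Cl(H)\subseteq\Cl(G)$.
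\end{lem}

\begin{proof}
We find $H^N$ as a minor of $G^M$, where $[M]$ is identified with the set of maps from the lower nodes of $H$ to $[N]$. The branch set of $(v,\sigma)$ consists of the vertices $(y,\tau)$ such that $y\in\beta(v)$ and $\tau$ obeys the following rule at each lower node $u$ in which all of $\beta(v)$ lies:
$$\tau(u)(t)=\sigma(t)\ \text{ if } u=\varphi(t) \text{ and } v \text{ is in } t,\qquad \tau(u)(t)=1\ \text{ otherwise.}$$
These sets are disjoint by the first half of (S1). Each is connected, because it is a union of copies of $\beta(v)$ which share their highest vertex. For adjacent $v,w$, the rules for $(v,\sigma)$ and $(w,\sigma)$ can only conflict at a pair $(\varphi(t),t)$ with just one of $v,w$ in $t$. The other vertex is then in the guard of $t$, and by (S1) it imposes no rule at $\varphi(t)$. So some $\tau$ obeys both rules, and the two branch sets are adjacent.
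\end{proof}

An \emph{$(r,m)$-staircase} in a scheme consists of nodes $t_1,\dots,t_{r+1}$ and $rm$ disjoint paths. Each $t_{i+1}$ is a proper descendant of $t_i$, and $t_{r+1}$ is a lower node. The paths end in the guard of $t_{r+1}$ and form $r$ groups of $m$. Each path of the $i$th group lies in $t_i$, but not entirely in $t_{i+1}$. In particular a $(0,m)$-staircase is just a lower node.

\begin{lem}\label{lem:stair}
If $H$ has fewer than $n$ vertices and $G$ has an $(n,1)$-staircase, then $\Cl(H)\subseteq\Cl(G)$.
\end{lem}

\begin{proof}
Let $U$ be the scheme whose tree is a chain of $n$ nodes, with one vertex at each node and an edge between any two vertices. Then $U^M$ is the comparability graph of the $M$-ary tree with $n$ levels, so it contains $H^N$ when $M$ is large. Lemma~\ref{lem:expand} gives $\Cl(U)\subseteq\Cl(G)$: take the paths as branch sets, and send the $i$th node to $t_i$ for $i\ge2$.
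\end{proof}

The heart of the paper is the next statement, which is proved in Section~\ref{sec:schemes}.

\begin{prop}\label{prop:schemes}
Let $\Omega$ be a wqo, and let $r,d\ge0$ and $m\ge1$. The schemes over $\Omega$ with no roots, no edge with more than $d$ vertices and no $(r,m)$-staircase are wqo.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:describe} and Higman's lemma, it is enough to show that the classes $\Cl(S)$ are wqo. Suppose that $\Cl(S_1),\Cl(S_2),\dots$ is bad. By Lemma~\ref{lem:stair}, there is $n$ such that no $S_j$ with $j>1$ has an $(n,1)$-staircase. Proposition~\ref{prop:schemes} and Lemma~\ref{lem:expand} now give a contradiction.
\end{proof}

\section{Unbounded colourings}\label{sec:colours}

Seen from inside a repeated part, its neighbours behave like colours. They cannot be used to connect anything, they can be merged, and distinct ones must stay distinct. We treat this situation abstractly.

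By a \emph{category} we mean a collection of objects, each with a finite set of \emph{points}, and of injections between these sets, called \emph{morphisms}. Morphisms include the identities and are closed under composition. A category is \emph{wqo} if the following holds for every wqo $\Omega$: in any sequence of objects with points labelled in $\Omega$, some object has a morphism to a later one which does not decrease labels.

We use freely that a category stays wqo under each of these operations:
\begin{itemize}
\item giving the objects extra data which the morphisms ignore;
\item fixing labels in a wqo, and keeping the morphisms which do not decrease them;
\item replacing each set of points $Y$ by $Y\times[d]$;
\item replacing the sets of points by subsets which the morphisms preserve.
\end{itemize}
A \emph{colouring} of an object is an equivalence relation on its points. A morphism between coloured objects is \emph{faithful} if points of different colours have images of different colours.

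\begin{thm}\label{thm:colours}
If a category is wqo, then so is the category of all its coloured objects and faithful morphisms.
\end{thm}

\paragraph{Remark.} If the morphisms preserve linear orders on the points, this can be deduced from equivariant forms of Hilbert's basis theorem, such as that of Ghosh and Lasota \cite{GL}. No such orders are at our disposal for graph minors. Ai and Shi \cite{AS} have recently derived another Noetherian property from the well-quasi-ordering of labelled objects.

\medskip
Consider a wqo category in which each object carries a fixed colouring, ignored by the morphisms. A \emph{constraint of length $m$} gives each object a set of \emph{clauses}. A clause is a list of $m$ pairs, each pair made of two distinct points. Morphisms must send clauses to clauses, and
\begin{enumerate}
\item[(C1)] every clause has a monochromatic pair;
\item[(C2)] two points of a clause which have the same colour form exactly one of its pairs.
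\end{enumerate}
Suppose each colouring is refined to a partition $\pi$ which still satisfies (C1). Call a point \emph{active} if its $\pi$-class is not a singleton. A \emph{certificate} consists of such refinements, and of a \emph{tag} on each active point, taken from one finite set, such that the following holds.
\begin{enumerate}
\item[$(*)$] Let $f$ be a morphism such that, whenever $f(x)$ is active, $x$ is active with the same tag. Then $f$ sends each $\pi$-class into a $\pi$-class.
\end{enumerate}
Given a certificate, we choose a \emph{leader} in each active class and call its other points \emph{followers}. The \emph{state} of a point records whether it is inactive, a leader or a follower, and its tag if it has one. A morphism preserving states sends classes into classes. Since it is injective on leaders and inactive points, it sends distinct classes into distinct classes.

A \emph{matching} is a colouring whose classes have at most two points.

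\begin{lem}\label{lem:rigid}
If every constraint has a certificate, then Theorem~\ref{thm:colours} holds. The same is true if all colourings, in both statements, are required to be matchings.
\end{lem}

\begin{proof}
Labels can be absorbed in the category. So suppose that $Y_1,Y_2,\dots$ are coloured objects, none of which has a faithful morphism to a later one.

\ite We first define states in \emph{stages} $g=0,1,\dots$. Before stage $g$ we have an infinite set $J_g$ of indices, starting with all of them. Let $\mC_g$ be the category with objects $Y_j$, $j\in J_g$, whose morphisms preserve the states of all earlier stages. The \emph{survivors} are the points which were not followers at any earlier stage. We maintain the following invariant:

\emph{For every point $x$ there is a survivor $\rho(x)$ of the same colour such that $f(x)$ and $f(\rho(x))$ have the same colour for every morphism $f$ of $\mC_g$.}

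Since $\mC_g$ is wqo, there is $i\in J_g$ such that $Y_i$ has a morphism in $\mC_g$ to infinitely many later $Y_j$. Let $J_{g+1}$ be the set of these $j$. If such a morphism gave different colours to all survivors of $Y_i$, it would be faithful by the invariant. Hence the images, under these morphisms, of the list of all pairs of survivors of $Y_i$ are the clauses of a constraint on the survivors of the $Y_j$, $j\in J_{g+1}$.

A certificate for this constraint defines the states of stage $g$; points which are no longer survivors count as inactive. The invariant is maintained by $(*)$. Every $Y_j$ with $j\in J_{g+1}$ has a clause, and hence a point which is active at stage $g$.

\ite We now show that \emph{the states of all stages can be encoded in a single wqo}. For each $n\ge1$ take an object $X_n$ with index in $J_n$, and regard its points as inactive from stage $n$ on. Number the active states of stage $g$ from $0$ to $K_g$. The \emph{code} of state $i$ at stage $g$ is $(g,i,K_g-i)\in\N^3$. Let $\nx(x,h)$ be the code of the state of $x$ at the first stage after $h$ where it is active, or $\infty$ if there is no such stage.

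Give each point $x$ of $X_n$ three labels. The first is $\nx(x,-1)$. The second is $\nx(y,h)$ if $x$ is a follower with leader $y$ at some stage $h$, which is then unique, and $\infty$ otherwise. Both lie in the wqo $\N^3\cup\{\infty\}$, with $\infty$ on top. The third label marks one point which is active at stage $n-1$. Let $f:X_n\to X_{n'}$, with $n<n'$, be a morphism which does not decrease these labels.

\ite We prove by induction on $g$ that \emph{$f$ preserves the states of stage $g$}. Suppose $f(x)$ is active at stage $g$. Let $h$ be the last earlier stage where it is active, or $-1$ if there is none; this is the same for $x$. If $h=-1$, the first label gives $\nx(x,h)\le\nx(f(x),h)$. If $h\ge0$, then $x$ and $f(x)$ are leaders at stage $h$. A follower of $x$ is sent to a follower of $f(x)$, and its second label gives the same inequality.

The right side is a code of stage $g$, and the left side is not a code of an earlier stage. Hence they are equal, and $x$ has the same state as $f(x)$ at stage $g$. Conversely, if $x$ is active at stage $g$, then $g<n$, and $(*)$ now shows that $f(x)$ is active.

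This is absurd, since the image of the marked point is active at stage $n'-1\ge n$.
\end{proof}

\begin{lem}\label{lem:match}
Theorem~\ref{thm:colours} holds for matchings.
\end{lem}

\begin{proof}
We build a certificate for a constraint of length $m$. Let $\pi$ be a finest refinement satisfying (C1). For each two-point class $p$ of $\pi$ there is a clause $C_p$ which contains $p$ and no other two-point class. Write $p\to q$ if $q\ne p$ is a two-point class meeting $C_p$.

Out-degrees are at most $2m$. By repeatedly removing a class of least in-degree, we can order the classes so that each has at most $2m$ in-neighbours later than itself. We require the tag of $q$ to differ from the tags of the other classes which meet $C_q$, or meet $C_p$ for a later in-neighbour $p$ of $q$. Each class imposes boundedly many requirements, so boundedly many tags suffice. Both points of a class receive its tag.

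Let $f$ be as in $(*)$, and call $p$ \emph{broken} if $f(p)$ is not a class. Suppose $p$ is the last broken class. The clause $f(C_p)$ contains a class $\{f(a),f(b)\}$. The points $a,b$ are active with equal tags, and $\{a,b\}\neq p$. So they lie in different classes $q,q'$, which are both broken. Since $q,q'$ meet $C_p$ and have equal tags, $p$ is neither $q$ nor a later in-neighbour of $q$. Thus $q$ is later than $p$, a contradiction. We conclude by Lemma~\ref{lem:rigid}.
\end{proof}

By Lemma~\ref{lem:rigid}, the following claim completes the proof of Theorem~\ref{thm:colours}.

\begin{claim}\label{claim:cert}
Every constraint has a certificate.
\end{claim}

\begin{proof}
A constraint of length $0$ has no clauses, and we take $\pi$ discrete. Assume the claim for length $r$. We first draw a consequence.

Consider a wqo category whose objects carry colourings $E_1,\dots,E_d$. A \emph{test} consists of two distinct points, called its \emph{ends}, and of $r$ triples $(a_i,b_i,c_i)$, where $a_i\ne b_i$ are points and $c_i\in[d]$. It \emph{passes} if $a_i$ and $b_i$ have different colours in $E_{c_i}$ for every $i$.

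\begin{lem}\label{lem:path}
Suppose each object has a set of tests, and morphisms send tests to tests. Join two points if they are the ends of a passing test. Then the components of the resulting graphs have bounded diameter.
\end{lem}

\begin{proof}
Otherwise there are objects $Y_n$ with induced paths $P_n$ of increasing lengths. Keep the morphisms which send path into path, endpoints to endpoints, and non-consecutive points of the path to non-consecutive points. A path is a union of two matchings, so this category is wqo by Lemma~\ref{lem:match}.

Pass to the points $Y_n\times[r]\times[d]$. Colour the layer $(i,c)$ according to $E_c$, with different colours in different layers. A test gives the list of pairs $((a_i,i,c_i),(b_i,i,c_i))$. Declare this list a clause when the ends of the test are non-consecutive points of $P_n$. Such a test fails, so we have a constraint of length $r$.

Take a certificate, and a morphism $f:Y_n\to Y_{n'}$ with $n<n'$ which preserves states. Two consecutive points of $P_n$ are the ends of a passing test. No pair of this test lies in a $\pi$-class, so the same holds for its image, which is therefore not a clause. Hence $f$ sends consecutive points to consecutive points. This is impossible, because $P_{n'}$ is longer than $P_n$.
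\end{proof}

Now take a constraint of length $r+1$, and let $\pi$ be a finest refinement satisfying (C1). Each clause gives $r+1$ tests: one pair provides the ends, and the other pairs $(a_i,b_i)$ are compared in $\pi$. Let $\Lambda$ be the graph of passing tests.

\ite \emph{The components of $\Lambda$ are the classes of $\pi$.} The ends of a passing test are in the same class by (C1). Conversely, splitting a class into two parts violates some clause. By (C2), this clause has exactly one point in each part, and these points are the ends of a passing test.

Choose a base point in each class, and let $\delta(v)$ be the distance in $\Lambda$ from $v$ to the base point of its class. By Lemma~\ref{lem:path}, $\delta$ is bounded. A \emph{test at $v$} is one of our tests with ends $v,u$ such that $\delta(u)<\delta(v)$.

In each object, choose functions $\tau_1,\dots,\tau_r$ from the points to $\N$, constant on classes, with the following property. Every $v$ with $\delta(v)>0$ has a \emph{safe} test at $v$, meaning that $\tau_i(a_i)\ne\tau_i(b_i)$ for all $i$. Functions which separate all classes have this property. We choose functions with the least total sum of values.

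\ite \emph{The values of the $\tau_i$ are bounded, independently of the object.} Suppose that $\tau_t$ takes the value $g>0$ on a class $Z_g$. This value cannot be lowered to $g-1$. So there is a point $v_g$ with $\delta(v_g)>0$ such that, in \emph{every} safe test at $v_g$, the $t$th pair consists of a point of $Z_g$ and a point of value $g-1$. Let $Z_{g-1}$ be the class of the latter point in one such test. From a class of value $n$, we thus obtain classes $Z_n,\dots,Z_0$ and distinct points $v_n,\dots,v_1$, which we mark.

Keep the morphisms preserving $\delta$ and the marks, and pass to the points $Y\times\{0,1\}$. On $Y\times\{0\}$ we use the tests which define $\Lambda$. In addition, each test at a marked point $v$ gives two new tests, with ends $(v,1),(a_t,0)$ and $(v,1),(b_t,0)$. In both, the $i$th pair is $(a_i,0),(b_i,0)$, compared in the colouring by the values of $\tau_i$.

In the graph of passing tests, $Z_n\times\{0\}$ and $Z_0\times\{0\}$ lie in the same component. Give $(x,0)$ the height $\tau_t(x)$, and $(v_g,1)$ the height $g$. Adjacent points differ in height by at most $1$, so this component has diameter at least $n$. By Lemma~\ref{lem:path}, $n$ is bounded.

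\ite \emph{The tags $(\tau_1,\dots,\tau_r)$ satisfy $(*)$.} Let $f$ be as in $(*)$, and take a safe test at $v$, with ends $v,u$. If $f(a_i)$ and $f(b_i)$ were in the same class, they would be active with equal tags, and so would $a_i$ and $b_i$. Hence (C1) puts $f(v)$ and $f(u)$ in the same class. By induction on $\delta$, each class is sent into a class.
\end{proof}

\section{Cells}\label{sec:cells}

This section collects some tools on separations. For a set $F$ of edges of a hypergraph, the \emph{boundary} $\partial F$ consists of those vertices of $F$ which are roots or lie on an edge outside $F$. The other vertices of $F$ are \emph{interior}. The \emph{order} of $F$ is $|\partial F|$, and we regard $F$ as a hypergraph with roots $\partial F$. It is convenient to represent the roots by an auxiliary edge $e_0$. We write $\kappa(e,e')$ for the maximum number of disjoint paths from $V(e)$ to $V(e')$.

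By Menger's theorem, $\kappa(e,e')$ is the least order of a set of edges containing $e$ but not $e'$. The order is symmetric and submodular, so there is a \emph{Gomory--Hu tree} \cite{GoHu,GR}. This is a tree on the set of edges, rooted at any edge we like, such that the set of descendants of any other edge $e$ has order $\kappa(e,e')$, where $e'$ is the parent of $e$. We call these sets \emph{cells}. For any two edges, $\kappa$ equals the least order of a cell containing just one of them.

Call $F$ \emph{rich} if $|\partial F|$ disjoint paths in $F$ join $\partial F$ to $V(e)$, for some $e\in F$. Then any partition of $\partial F$ can be realized by disjoint connected sets in $F$. The next two facts follow by truncating a maximum family of disjoint paths.
\begin{enumerate}
\item[(G1)] If $F$ contains $e$ but not $e'$, and has order $\kappa(e,e')$, then $F$ is rich, with paths to $V(e)$. In particular every cell is rich.
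\item[(G2)] Let $F'\subseteq F$ be cells of order $w$, with no cell of smaller order between them. Then $w$ disjoint paths using only edges of $F\setminus F'$ join $\partial F'$ to $\partial F$. Hence $F'\le F$, up to the ordering of the roots. If the tree is rooted at $e_0$, then $F$ may also be the whole hypergraph, its order being its number of roots.
\end{enumerate}
The ordering of a bounded number of roots does not affect whether a set is wqo. Indeed, along an infinite increasing chain, two of the composed permutations of the roots coincide.

Let $Z$ be either empty or the set of all roots of $G$. Write $G-Z$ for the result of deleting $Z$ from every edge. To \emph{close} a set $F$ which is rich in $G-Z$ is to replace it by a single ordered edge on $\partial F\setminus Z$. The label of this edge is the hypergraph $F$, with roots $\partial F\setminus Z$ followed by $Z$.

\begin{lem}\label{lem:close}
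Let $H^*$ and $G^*$ be obtained from $H$ and $G$ by closing disjoint rich sets, with the same choice for $Z$. Suppose $H^*$ has a model in $G^*$ which sends ordinary edges to ordinary edges, and closed edges to closed edges, respecting their orderings and labels. Then $H$ has a model in $G$, in which each edge is mapped as in the given model or as in a model between labels.
\end{lem}

\begin{proof}
For each closed edge of $H^*$, add the branch sets of the model between the two labels. The vertices of its image lie in distinct branch sets, so that image is not used to connect any branch set. For every other closed edge of $G^*$, the connections which it provides can be realized in its interior, by richness.
\end{proof}

Now let $G_1,G_2,\dots$ have $k<\theta$ roots, and Gomory--Hu trees rooted at $e_0$. The \emph{pieces} are the $G_j$ themselves, of order $k$, and their cells of order less than $\theta$. They form a forest under inclusion, with the $G_j$ on top. A piece $F'$ is \emph{exposed below} $F$ if it is a proper descendant of $F$, and no piece strictly between them has smaller order than $F'$. The next statement is a variant of the lemma on trees of \cite{GM4,GGW}.

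\begin{lem}\label{lem:tree}
Suppose that $(G_j)$ is bad and that the pieces of order less than $k$ are wqo. Then there is a bad sequence of pieces of equal order such that none has an ancestor of order less than $k$, and the pieces exposed below them are wqo.
\end{lem}

\begin{proof}
We ignore the ordering of the roots. Consider the bad sequences of pieces of a constant order $w$, with no ancestor of order less than $k$, for which the exposed pieces of order less than $w$ are wqo. There is one with $w=k$. Choose one with $w$ maximum. Among its terms and the pieces of order $w$ exposed below them, choose a bad sequence $F_1,F_2,\dots$ in which each term in turn has as few descendants as possible.

The pieces of order less than $w$ exposed below the $F_i$ are wqo, since they are exposed below the original sequence. So are those of order $w$. Otherwise, take a bad sequence of them whose first term lies below $F_i$ with $i$ least. By (G2) it can be appended to $F_1,\dots,F_{i-1}$ to give a bad sequence, contrary to the choice of $F_i$.

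If the exposed pieces are not wqo, take a bad sequence of them of the least possible constant order $w'>w$. The pieces of order less than $w'$ exposed below this sequence are exposed below the $F_i$, so they are wqo. This contradicts the choice of $w$.
\end{proof}

\section{Hypergraphs with structured edges}\label{sec:edges}

Let $\mD$ be a category. In a \emph{$\mD$-hypergraph}, each edge $e$ is an object of $\mD$. Each of its points is \emph{attached} to a vertex, and $V(e)$ is the set of these vertices. A model must provide a morphism $e\to e'$ for each edge, which sends the points attached to $v$ to points attached to $\beta(v)$.

\begin{thm}\label{thm:edges}
If $\mD$ is a wqo category, then for every $k$ the $\mD$-hypergraphs with $k$ roots are wqo.
\end{thm}

\paragraph{Remark.} When the sets $V(e)$ have bounded size, this follows from Theorem~\ref{thm:RS}: order each $V(e)$, and label each point by the position of its vertex. We call this the \emph{bounded case}. The general strategy of excluding an edge of the first hypergraph follows \cite{GM23}, and Lemma~\ref{lem:apex} below is close to a lemma of Liu and Thomas \cite{LT}.

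\medskip
We colour the points of each edge by the vertices to which they are attached. During the proof the edges are divided into finitely many \emph{sorts}. Each sort has its own wqo category, and models must preserve sorts. A sort is \emph{solitary} in a sequence if each term has at most one edge of that sort.

Let $f$ and $e$ be edges of the same sort. To \emph{trim $e$ by $f$} is to choose an inclusion-minimal set $K$ of points meeting the image of every faithful morphism $f\to e$, to tag its points, and to stop regarding them as points. Morphisms between trimmed edges are the old morphisms which preserve $K$, its complement and the tags. With finitely many tags, this is again a wqo category.

\begin{claim}\label{claim:step}
For every bad sequence with a fixed number of roots, there are an edge $f$ of one of its terms, of sort $\sigma$ say, and a new bad sequence with a fixed number of roots, as follows. Its edges are old edges of sorts other than $\sigma$, with their old colourings, and edges of the following new sorts:
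\begin{enumerate}
\item one sort of old $\sigma$-edges trimmed by $f$, which is solitary if $\sigma$ is;
\item finitely many solitary sorts of old $\sigma$-edges, present only if $\sigma$ is not solitary;
\item one sort whose objects have fewer points than $f$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:edges}, assuming Claim~\ref{claim:step}]
If there is a bad sequence, we can apply the claim forever. By K\"onig's lemma there is an infinite chain of sorts, each produced from the previous one. After a step of type 3 the number of points is bounded. The bound never increases, and it decreases at each further step of type 3. Once these steps have ceased, there is at most one step of type 2. So we may assume that the chain is $\sigma_0,\sigma_1,\dots$, where $\sigma_{g+1}$ arises by trimming by an edge $f_g$ of sort $\sigma_g$.

Thus $f_n$ comes from a coloured object $Y_n$ of sort $\sigma_0$ by removing successive sets $K_0,\dots,K_{n-1}$. Number the tags of step $g$ from $0$ to $L_g$. Label a point of $K_g$ with tag $i$ by $(g,i,L_g-i)$, and the remaining points by $\infty$. By Theorem~\ref{thm:colours} there is a faithful morphism $\psi:Y_n\to Y_{n'}$, with $n<n'$, which does not decrease labels. Write $K'_g$ for the sets removed from $Y_{n'}$.

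We show by induction on $g<n$ that $\psi^{-1}(K'_g)=K_g$, with tags preserved. If $\psi(x)\in K'_g$, the labels and the induction hypothesis force $x\in K_g$, with the same tag. Conversely, let $x\in K_g$. By minimality, there is a faithful $\sigma_g$-morphism from $f_g$ whose image meets $K_g$ only in $x$. Its composition with $\psi$ is a faithful $\sigma_g$-morphism, so its image meets $K'_g$. This can only happen at $\psi(x)$.

Hence $\psi$ is a faithful $\sigma_n$-morphism from $f_n$. Its image consists of points labelled $\infty$, so it avoids $K'_n$. This is a contradiction.
\end{proof}

For the proof of the claim we need a lemma on disjoint paths. Given a set $T$ of vertices of a graph, call a set $X$ \emph{free} if $|X|$ disjoint paths join $X$ to $T$.

\begin{lem}\label{lem:apex}
Let $X$ be free, with $|X|\le s$. There is a set $Z_0\supseteq X$ of at most $s+s4^s$ vertices with the following property. If $I$ is disjoint from $Z_0$, $|X|+|I|\le s$, and $X\cup I$ is not free, then fewer than $|I|$ vertices separate $I$ from $T$ once $Z_0$ is deleted.
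\end{lem}

\begin{proof}
Separators are allowed to meet the sets which they separate. We use the bound on important separators \cite{Marx,CLL}. It provides a family of at most $4^s$ $X$--$T$ separators, each of size at most $s$, with this property: for any $X$--$T$ separator $W$ of size at most $s$, the family has a member $W'$ such that every vertex reachable from $X$ avoiding $W$ is reachable avoiding $W'$. Let $Z_0$ be the union of $X$ and of this family.

Let $W$ separate $X\cup I$ from $T$, with $|W|<|X|+|I|$. Let $W_1$ be the set of vertices of $W$ at which some path from $X$ first meets $W$. It separates $X$ from $T$, so $|W\setminus W_1|<|I|$. Take $W'$ as above for $W_1$. Every vertex of $W_1\setminus Z_0$ is reachable from $X$ avoiding $W'$, so it has no path to $T$ avoiding $Z_0$. Thus $W\setminus W_1$ is the required set.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:step}]
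Consider all rooted hypergraphs whose edges form a subset of the edges of a term of the sequence. Among these choose a bad sequence $H,G_1,G_2,\dots$ whose number $k$ of roots is least. Let $f_1,\dots,f_p$ be the edges of $H$. Let $s$ be $k$ plus their total number of points, and put $\theta=2s+s4^s+1$. We pass to subsequences without further mention.

\ite \emph{Choosing a centre.} Apply Lemma~\ref{lem:tree} to the $G_j$. The pieces it gives cannot be whole terms $G_j$. Otherwise the cells at the children of $e_0$, which have order at most $k$, would be exposed. After closing them, the bounded case and Lemma~\ref{lem:close} would contradict badness.

So we have a bad sequence of cells. We describe a construction for one of them, say $C$, lying in $G=G_j$. Let $Q$ be the edge whose descendants form $C$. We define free sets in $G$ with respect to $T=V(Q)$. No cell containing $C$ has order less than $k$, so the set $X_0$ of roots of $G$ is free.

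\ite \emph{Trying to embed $H$.} For $i=1,2,\dots$, look for a faithful morphism from $f_i$ to an edge of $G$ of the same sort which has not been used yet. We require that the set $I$ of vertices to which its image is attached be disjoint from $X_{i-1}$, and that $X_i=X_{i-1}\cup I$ be free.

Suppose this succeeds for all $i\le p$. Then each vertex of $X_p$ corresponds to a single vertex of $H$. Take disjoint paths from $X_p$ to $V(Q)$, and group them accordingly. The vertices of $Q$ are pairwise adjacent, so we obtain a model of $H$ in $G$, which is impossible.

Hence the search fails at some step $i$, which we may take to be the same for all $C$. Let $f=f_i$ have sort $\sigma$ and $a$ points, and let $Z_0$ be given by Lemma~\ref{lem:apex} for $X_{i-1}$. Call an edge $e\ne Q$ \emph{low} if $\kappa(e,Q)<a$ in $G-Z_0$. The lemma gives:
\begin{enumerate}
\item[$(\dagger)$] If $e$ is an unused $\sigma$-edge which is not low, then the image of every faithful morphism $f\to e$ has a point attached to $Z_0$.
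\end{enumerate}
Indeed, otherwise fewer than $|I|\le a$ vertices separate $I$ from $V(Q)$ in $G-Z_0$. They miss a vertex of $I\subseteq V(e)$, so they separate all of $V(e)$ from $V(Q)$. This forces $e\neq Q$, and makes $e$ low.

\ite \emph{Closing the low edges.} Let $e\in C$ be low. Since $Z_0$ contains the roots, $\kappa(e,Q)<a+|Z_0|<\theta$ in $G$ with $e_0$ added. Choose a cell of least order containing $e$ but not $Q$. It is exposed below $C$, and by (G1) its boundary is linked to $V(e)$ inside it. The maximal chosen cells are disjoint. Call such a cell \emph{special} if its interior meets $Z_0$, and \emph{plain} otherwise.

Close all these cells, obtaining $C^*$. By Lemma~\ref{lem:close} the hypergraphs $C^*$ form a bad sequence. The closed edges have fewer than $\theta$ vertices, and their labels are wqo. Enlarge the sequence of roots of $C^*$ to the set $Z$ made of $\partial C$, the vertices of $Z_0$ in $C^*$, and the boundaries of the special cells. Its size is bounded, so we may take it to be constant. The sequence is still bad.

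\ite \emph{The closed edges can be partitioned into sets which are rich and of order less than $a$ in $C^*-Z$.} A special closed edge has order $0$ there, and forms a set by itself.

For the others, let $G'$ be obtained from $G$ by closing only the plain cells and deleting $Z_0$. Each closed edge has $\kappa<a$ to $Q$ in $G'$. Indeed, $a$ disjoint paths could be routed through the plain cells and extended to a low edge, avoiding $Z_0$. On the other hand, an ordinary edge other than $Q$ which is not low still has $\kappa\ge a$.

Take a Gomory--Hu tree of $G'$ rooted at $Q$. Its maximal cells of order less than $a$ cover the closed edges, and their other edges are low. Discard these other edges. They lie outside $C$ or in special cells, so what remains of each cell has order less than $a$ in $C^*-Z$. Finally, any set of edges splits into rich sets of no larger order: root it at its boundary, and take the cells at the children of $e_0$ in a Gomory--Hu tree of it.

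\ite \emph{The new sequence.} Close the sets of this partition, relative to $Z$. Their labels are wqo by the bounded case, and the new edges have fewer than $a$ vertices. With one point for each vertex, they form the sort of type 3. The sequence remains bad by Lemma~\ref{lem:close}.

Put each remaining used $\sigma$-edge in a solitary sort, indexed by the step at which it was used. There are no such edges if $\sigma$ is solitary. The remaining unused $\sigma$-edges are not low. By $(\dagger)$ we can trim them by $f$, removing only points attached to $Z$. Tag each removed point by the position of its vertex among the roots. Since models respect roots, a model between the resulting hypergraphs is also a model before trimming. So the new sequence is bad.
\end{proof}

\section{Schemes without large staircases}\label{sec:schemes}

We need one more standard fact about disjoint paths.

\begin{lem}\label{lem:reroute}
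Let $\mathcal P$ and $\mathcal Q$ be two families, each consisting of disjoint paths ending in a set $T$. There are disjoint paths from the first vertices of the paths of $\mathcal P$ to $T$ which meet at most $|\mathcal P|$ paths of $\mathcal Q$.
\end{lem}

\begin{proof}
Choose such paths with as few edges outside $\mathcal Q$ as possible. If they meet $Q\in\mathcal Q$, let $v$ be the last vertex of $Q$ which they meet. The path through $v$ could continue along $Q$, so by minimality it ends on $Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schemes}]
We use induction on $r$, for all $m$, $d$ and $\Omega$ at once. If $r=0$ there are no lower nodes, and Theorem~\ref{thm:RS} applies. Let $r>0$, and suppose that there is a bad sequence of schemes $S$.

\ite \emph{The tools of Section~\ref{sec:cells} apply to schemes.} For the purpose of connectivity, treat the guards as edges, and give the top node the empty guard $e_0$. For each node $t$, form the hypergraph made of the edges placed at $t$, the guards of the children of $t$, and the guard of $t$. Take a Gomory--Hu tree of it, rooted at the guard of $t$. Glue these trees along the guards. In the gluing, a cell gains everything below the guards which it contains, and its boundary does not change. So we obtain a Gomory--Hu tree of $S$.

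A cell arising at $t$ is a rooted scheme with top node $t$. It inherits the subtrees of those children whose guards it contains, and its boundary is placed at the top. In (G2), only the branch sets of the roots are enlarged, so we get a model of schemes with $\varphi$ the identity. Hence Lemma~\ref{lem:tree} holds.

When we close a cell arising at $t$, we place the new edge at $t$. The guards of the remaining nodes do not change. Lemma~\ref{lem:close} then yields a model of schemes. For a node inside a closed cell, $\varphi$ comes from the model between labels. For any other node $u$, we must check that the vertices and edges in $u$ are still sent into $\varphi(u)$. For what is added by the models between labels, this follows from (S2). For the added connections, it holds because an edge with a vertex in $\varphi(u)$ is itself in $\varphi(u)$.

Apply Lemma~\ref{lem:tree} with $k=0$ and $\theta=m$. In each piece obtained, close the maximal pieces properly below it; these are exposed. We get a bad sequence of rooted schemes $P$, with labels in a wqo and edges of size at most $\max(d,m)$. Any two guards of lower nodes of $P$ are joined by $m$ disjoint paths in $S$, since no cell of order less than $m$ separates them.

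For each child $c$ of the top node of $P$, let $P_c$ be the scheme formed by everything in $c$, with the vertices placed at the top of $P$ deleted from its edges. We record in the label of each edge which positions have been deleted.

\ite \emph{The scheme $P_c$ has no $(r-1,2m)$-staircase.} Suppose it has one, with last node $t$. Routing its paths through the closed cells gives a staircase of $S$ with the same nodes. There are $m$ disjoint paths in $S$ from the guard of $c$ to the guard of $t$. By Lemma~\ref{lem:reroute}, we may assume that they meet at most $m$ paths of the staircase. So each old group keeps at least $m$ paths which avoid them. The new paths start outside $c$. Taking them as a first group, with the top node of $S$ as first node, we obtain an $(r,m)$-staircase in $S$. This is a contradiction.

\ite \emph{The schemes $P$ are wqo.} Define a category whose objects are the schemes $P_c$. The points of $P_c$ are the pairs formed by an edge and one of its deleted positions. The morphisms are the injections induced by models. Labels on points can be included in the labels of the edges, so this category is wqo by the induction hypothesis. Let $\mD$ be its disjoint union with the category of labelled ordered edges of bounded size.

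Each $P$ defines a $\mD$-hypergraph on the vertices placed at its top node. Its edges are the edges placed there and the objects $P_c$, each point being attached to the vertex which was deleted from that position. By Theorem~\ref{thm:edges}, one of these hypergraphs has a model in a later one.

Combine this model with the models $P_c\le P'_{c'}$ which it provides, and put $\varphi(c)=c'$. The branch sets of the top vertices consist of top vertices. They are connected, because the points of $P'_{c'}$ are attached to the guard of $c'$. They lie in no lower node, so (S1) holds for them. For the other vertices and for the edges, (S1) and (S2) come from the models of the $P_c$. Hence $P\le P'$, which contradicts badness.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Conclusion: some open problems}\label{sec:open}

1) The main question is whether the minor-closed classes containing all paths are wqo. Such classes can repeat a part in series as well as in parallel. We used throughout that the neighbours of a repeated part can be joined to each other at no cost. This fails at the two ends of a long planar strip, so the classes of planar graphs are a natural next case.

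2) By \cite{BNW}, the members of a class with growth constant $1$ are subdivisions of graphs of bounded tree-depth. Are these classes wqo? One would need a version of Lemma~\ref{lem:stair} which keeps track of the edges that may be subdivided.

3) Are the countable graphs with paths of bounded length wqo by minors, if the bound may depend on the graph? This case of Thomas's conjecture implies Theorem~\ref{thm:main}. It involves both infinite and unbounded finite multiplicities, while schemes have a single kind of repetition.

4) Corollary~\ref{cor:main} is not effective. Given the excluded minors of a class which omits a path, can one compute the minimal classes which grow faster than it by more than an exponential factor?

\begin{thebibliography}{99}

\bibitem{AS} J.~Ai and Y.~Shi. The categorical graph minor conjecture and matching complexes. arXiv:2611.27657, 2026.

\bibitem{BNW} O.~Bernardi, M.~Noy and D.~Welsh. On the growth rate of minor-closed classes of graphs. arXiv:0710.2995, 2007.

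\bibitem{CLL} J.~Chen, Y.~Liu and S.~Lu. An improved parameterized algorithm for the minimum node multiway cut problem. \emph{Algorithmica} 55 (2009), 1--13.

\bibitem{DK} R.~Diestel and D.~K\"uhn. Graph minor hierarchies. \emph{Discrete Appl. Math.} 145 (2005), 167--182.

\bibitem{Ding} G.~Ding. Subgraphs and well-quasi-ordering. \emph{J. Graph Theory} 16 (1992), 489--502.

\bibitem{GH} J.~Gajarsk\'y and P.~Hlin\v{e}n\'y. Kernelizing MSO properties of trees of fixed height, and some consequences. \emph{Log. Methods Comput. Sci.} 11 (2015).

\bibitem{GGW} J.~Geelen, B.~Gerards and G.~Whittle. Branch-width and well-quasi-ordering in matroids and graphs. \emph{J. Combin. Theory Ser. B} 84 (2002), 270--290.

\bibitem{Geo} A.~Georgakopoulos. On better-quasi-ordering under graph minors. arXiv:2510.19285, 2025.

\bibitem{GL} A.~Ghosh and S.~Lasota. Equivariant ideals of polynomials. In \emph{Proceedings of LICS 2024}.

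\bibitem{GR} M.~Goemans and V.~Ramakrishnan. Minimizing submodular functions over families of sets. \emph{Combinatorica} 15 (1995), 499--513.

\bibitem{GoHu} R.~Gomory and T.~C.~Hu. Multi-terminal network flows. \emph{J. Soc. Indust. Appl. Math.} 9 (1961), 551--570.

\bibitem{LT} C.-H.~Liu and R.~Thomas. Excluding subdivisions of bounded degree graphs. \emph{J. Combin. Theory Ser. B} 134 (2019), 1--35.

\bibitem{Marx} D.~Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351 (2006), 394--406.

\bibitem{PPT} C.~Paul, E.~Protopapas and D.~Thilikos. Graph parameters, universal obstructions, and WQO. arXiv:2304.03688, 2023.

\bibitem{GM4} N.~Robertson and P.~Seymour. Graph minors IV. Tree-width and well-quasi-ordering. \emph{J. Combin. Theory Ser. B} 48 (1990), 227--254.

\bibitem{GM20} N.~Robertson and P.~Seymour. Graph minors XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92 (2004), 325--357.

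\bibitem{GM23} N.~Robertson and P.~Seymour. Graph minors XXIII. Nash-Williams' immersion conjecture. \emph{J. Combin. Theory Ser. B} 100 (2010), 181--205.

\bibitem{Tho} R.~Thomas. Well-quasi-ordering infinite graphs with forbidden finite planar minor. \emph{Trans. Amer. Math. Soc.} 312 (1989), 279--313.

\end{thebibliography}

\end{document}
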